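\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of uniqueness for the 3-D Navier-Stokes-Boussinesq Equations with Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dreyfuss and Houamed showed that, for $s\in[\frac12,1]$, the 3-D Navier-Stokes-Boussinesq system with horizontal dissipation has at most one solution with $(u,\rho)\in L^\infty_T(H^{0,s}\times H^{0,1-s})$ and $(\nabla_hu,\nabla_h\rho)\in L^2_T(H^{0,s}\times H^{0,1-s})$. We give a short, self-contained proof of this theorem. One trilinear estimate, derived from the inequalities of Cauchy-Schwarz and Ladyzhenskaya, controls all the nonlinear terms in both equations. No Littlewood-Paley theory is used, and the endpoint $s=\frac12$ needs no separate argument.
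\end{abstract}

\noindent{\it Keywords:} Boussinesq system, horizontal dissipation, uniqueness, anisotropic Sobolev spaces, logarithmic estimates.

\tableofcontents

\section{Introduction and main result}

The Boussinesq approximation describes an incompressible fluid whose density variations act on the motion only through buoyancy. In models of the ocean and the atmosphere, vertical diffusion is often much weaker than horizontal diffusion (see \cite{Ped}). Neglecting it gives
\begin{equation}\label{NSBh}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla P=\rho e_3\quad\text{in }\R_+\times\R^3,\\
\partial_t\rho+u\cdot\nabla\rho-\Delta_h\rho=0,\\
\dive u=0,\\
(u,\rho)_{|t=0}=(u_0,\rho_0),
\end{array}\right.\tag{$NSB_h$}
\end{equation}
for the velocity $u$, the density $\rho$ and the pressure $P$. Here $\Delta_h=\partial_1^2+\partial_2^2$ and $e_3=(0,0,1)$.

\medskip\noindent
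Solutions are understood in the usual weak sense. The transport terms are written in divergence form, and the equations are tested against smooth functions with compact support in $[0,\infty)\times\R^3$, taken divergence free for the first equation.

\medskip\noindent
Nothing in \eqref{NSBh} compensates for the loss of a vertical derivative. One therefore works in the spaces $H^{j,\sigma}$ of Section \ref{sec:frame}, which count $j$ horizontal and $\sigma$ vertical derivatives. The difficulty is already present when $\rho=0$, that is, for the Navier-Stokes equations with horizontal viscosity. For these equations, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed solutions in $H^{0,s}$ for $s>\frac12$, by exploiting the identity $\partial_3u^3=-\dive_hu^h$, and obtained uniqueness for $s>\frac32$. Iftimie \cite{Ift} extended uniqueness to all $s>\frac12$ by measuring the difference of two solutions in $H^{0,-\frac12}$. Paicu \cite{Pai} reached $s=\frac12$, where $H^s(\R)$ no longer embeds in $L^\infty$, through a double logarithmic estimate and Osgood's lemma. Recent estimates of this kind, also based on dyadic decompositions, appear in \cite{BLZ,Lem}.

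\medskip\noindent
For the coupled system, Dreyfuss and Houamed obtained the following result \cite[Theorem 1]{DH}. Our purpose is to give it a simpler proof.

\begin{theo}[Uniqueness]\label{th1}
Let $s\in[\frac12,1]$. Let $(u,\rho)$ and $(v,\eta)$ solve \eqref{NSBh} with the same initial data, and assume that
\[
u,v\in L^\infty_{loc}(\R_+;H^{0,s})\cap L^2_{loc}(\R_+;H^{1,s}),\qquad
\rho,\eta\in L^\infty_{loc}(\R_+;H^{0,1-s})\cap L^2_{loc}(\R_+;H^{1,1-s}).
\]
Then $(u,\rho)=(v,\eta)$.
\end{theo}

\noindent
The case $s=1$ is used in \cite{DH} to weaken the hypotheses of the axisymmetric global well-posedness theorem of Miao and Zheng \cite{MZ}. We do not revisit the existence results of these papers.

\medskip\noindent
For $s>\frac12$, the proof in \cite{DH} estimates nine terms with the help of vertical dyadic blocks, Bony's decomposition and a commutator lemma. For $s=\frac12$, it relies on the estimates of \cite{Pai}. We keep from \cite{DH} the space $H^{0,s-1}\times H^{0,-s}$ for the difference of the solutions, and the treatment of the buoyancy. The rest is shortened by three observations.
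\begin{itemize}
\item In divergence form, the nonlinear terms of the two difference equations are the same expression, taken at the two ends $\sigma=s-1$ and $\sigma=-s$ of one range of indices.
\item All the pieces of this expression obey one product estimate, Lemma \ref{lem:prod}. It contains a free parameter $n$ and asks for $\frac1n$ more vertical derivatives than the critical amount. Being subcritical, it follows from the Cauchy-Schwarz inequality in the vertical frequencies.
\item The difference has one more vertical derivative than the norm in which it is measured. So the extra $\frac1n$ derivative costs only an error of order $e^{-n}$, and it remains to choose $n$.
\end{itemize}

\noindent
The individual tools have well-known origins. Lemma \ref{lem:hor} is a bilinear variant of the Brezis-Gallouet inequality \cite{BG}. The comparison of weights in Lemma \ref{lem:prod} is the classical Fourier proof of the Sobolev product law (see for instance \cite{Tao}). Lemma \ref{lem:sym} adapts the symmetrization used by Iftimie \cite{Ift} for the index $-\frac12$. Tracking a constant near a critical exponent goes back to Yudovich \cite{Yud}. The final differential inequality, with a logarithm from the vertical variable and an iterated logarithm from the horizontal ones, is of the type found by Paicu \cite{Pai}. What is new here is the reduction of the whole theorem to Lemma \ref{lem:prod}.

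\medskip\noindent
Section \ref{sec:frame} contains the notation and the three lemmata. The nonlinear terms are estimated in Section \ref{sec:apriori}, and Theorem \ref{th1} is proved in Section \ref{sec:proof}.

\section{Functional framework}\label{sec:frame}

\subsection{Notations and functional spaces}

We write $x=(x_h,x_3)$, $u=(u^h,u^3)$, $\nabla_h=(\partial_1,\partial_2)$ and $L^p_h=L^p(\R^2)$. The index $s\in[\frac12,1]$ is fixed, and $n\ge2$ is a real parameter. The symbol $\lesssim$ hides only absolute constants; in particular they do not depend on $n$.

Let $\hat f(\xi)=\hat f(x_h,\xi)$ be the unitary Fourier transform of $f$ \emph{in the variable $x_3$ only}. Set $\jap\xi=1+|\xi|$, and let $\Lambda^\sigma$ be the vertical Fourier multiplier with symbol $\jap\xi^\sigma$. The spaces $H^{0,\sigma}$ and $H^{1,\sigma}$ are defined by the norms
\[
\norm f_{0,\sigma}=\norm{\Lambda^\sigma f}_{L^2(\R^3)},\qquad
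\norm f_{1,\sigma}^2=\norm f_{0,\sigma}^2+\norm{\nabla_hf}_{0,\sigma}^2,
\]
which are equivalent to those of \cite{DH}. If $\dive w=0$, then $\partial_3w^3=-\dive_hw^h$, so that
\begin{equation}\label{div}
\norm{w^3}_{0,\sigma+1}\le\norm{w^3}_{0,\sigma}+\norm{\partial_3w^3}_{0,\sigma}\lesssim\norm w_{1,\sigma}.
\end{equation}
Since $\jap\xi^{1/n}=e\,(e^{-n}\jap\xi)^{1/n}\le e\,(1+e^{-n}\jap\xi)$, we also have
\begin{equation}\label{interp}
\norm f_{j,\sigma+\frac1n}\lesssim\norm f_{j,\sigma}+e^{-n}\norm f_{j,\sigma+1},\qquad j=0,1.
\end{equation}

Let $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$ be the set of triples of vertical frequencies with zero sum. We give it the measure $d\xi_1d\xi_2$, which is invariant under permutations of the three frequencies. For $a,b,c\in L^2(\R^3)$, define
\[
[a,b,c]=\int_\Gamma\int_{\R^2}\big|\hat a(\xi_1)\,\hat b(\xi_2)\,\hat c(\xi_3)\big|\,dx_h .
\]
This quantity is symmetric in $a,b,c$.

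\subsection{Some useful lemmata}

We shall use Ladyzhenskaya's inequality \cite{Lad}: $\norm g_{L^4_h}^2\lesssim\norm g_{L^2_h}\norm{\nabla_hg}_{L^2_h}$ for $g\in H^1(\R^2)$.

\begin{lemma}\label{lem:hor}
For $f,g\in H^1(\R^2)$ and $n\ge2$,
\[
\norm{fg}_{L^2_h}\lesssim\sqrt{\ln n}\,\norm{\nabla_hf}_{L^2_h}\norm g_{L^2_h}+\frac1n\,\norm f_{L^2_h}\norm{\nabla_hg}_{L^2_h}.
\]
\end{lemma}

\begin{proof}
The inequality is unchanged when $f$ and $g$ are dilated by the same factor, or when $f$ is multiplied by a constant. We may thus assume that $\norm f_{L^2_h}=\norm{\nabla_hf}_{L^2_h}=1$. Write $f=f_1+f_2$, where $f_1$ is the part of $f$ with frequencies $\zeta\in\R^2$ such that $|\zeta|\le n$. The Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\norm{f_1}_{L^\infty_h}^2\lesssim\int_{|\zeta|\le n}\frac{d\zeta}{1+|\zeta|^2}\lesssim\ln n,\qquad
\norm{f_2}_{L^2_h}\le\frac1n,\qquad\norm{\nabla_hf_2}_{L^2_h}\le1.
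\]
Hence $\norm{f_1g}_{L^2_h}\lesssim\sqrt{\ln n}\,\norm g_{L^2_h}$, while by Ladyzhenskaya's inequality
\[
\norm{f_2g}_{L^2_h}\le\norm{f_2}_{L^4_h}\norm g_{L^4_h}
\lesssim\Big(\frac1n\norm g_{L^2_h}\norm{\nabla_hg}_{L^2_h}\Big)^{\frac12}
\le\norm g_{L^2_h}+\frac1n\norm{\nabla_hg}_{L^2_h}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prod}
Let $n\ge2$ and $\alpha,\beta,\gamma\ge-1$. Assume that $\alpha+\beta+\gamma\ge\frac12+\frac1n$, and that the sum of any two of $\alpha,\beta,\gamma$ is non-negative. Then, whenever the norms on the right are finite,
\[
[a,b,c]\lesssim\norm a_{0,\alpha}\Big(\sqrt{n\ln n}\,\norm b_{1,\beta}\norm c_{0,\gamma}+\frac1{\sqrt n}\,\norm b_{0,\beta}\norm c_{1,\gamma}\Big).
\]
\end{lemma}

\begin{proof}
Let $k(\xi)=\jap\xi^{-\frac12-\frac1n}$, so that $\norm k_{L^2(\R)}=\sqrt n$. At a point of $\Gamma$ where $|\xi_1|\le|\xi_2|\le|\xi_3|$, we have $\jap{\xi_2}\le\jap{\xi_3}\le2\jap{\xi_2}$, and therefore
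\[
2\jap{\xi_1}^\alpha\jap{\xi_2}^\beta\jap{\xi_3}^\gamma\ge\jap{\xi_1}^\alpha\jap{\xi_2}^{\beta+\gamma}\ge\jap{\xi_1}^{\alpha+\beta+\gamma}\ge\frac1{k(\xi_1)}.
\]
The hypotheses are symmetric in $\alpha,\beta,\gamma$, so on all of $\Gamma$
\[
1\le2\big(k(\xi_1)+k(\xi_2)+k(\xi_3)\big)\jap{\xi_1}^\alpha\jap{\xi_2}^\beta\jap{\xi_3}^\gamma .
\]
For non-negative functions $F_1,F_2,F_3$ on $\R$, the Cauchy-Schwarz inequality, used twice, gives
\[
\int_\Gamma k(\xi_1)F_1(\xi_1)F_2(\xi_2)F_3(\xi_3)\le\norm{kF_1}_{L^1}\norm{F_2}_{L^2}\norm{F_3}_{L^2}\le\sqrt n\,\norm{F_1}_{L^2}\norm{F_2}_{L^2}\norm{F_3}_{L^2},
\]
and likewise with $k(\xi_2)$ or $k(\xi_3)$. The last two displays imply
\begin{equation}\label{conv}
\int_\Gamma F_1(\xi_1)F_2(\xi_2)F_3(\xi_3)\le6\sqrt n\,\norm{\jap\cdot^\alpha F_1}_{L^2}\norm{\jap\cdot^\beta F_2}_{L^2}\norm{\jap\cdot^\gamma F_3}_{L^2}.
\end{equation}
By Lemma \ref{lem:hor}, the integral over $\R^2$ in $[a,b,c]$ is at most a constant times
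\[
\norm{\hat a(\xi_1)}_{L^2_h}\Big(\sqrt{\ln n}\,\norm{\nabla_h\hat b(\xi_2)}_{L^2_h}\norm{\hat c(\xi_3)}_{L^2_h}+\frac1n\norm{\hat b(\xi_2)}_{L^2_h}\norm{\nabla_h\hat c(\xi_3)}_{L^2_h}\Big).
\]
It remains to apply \eqref{conv} to each of the two products.
\end{proof}

\noindent
Lemma \ref{lem:prod} also gives a meaning to all the integrals below. Let $b\in H^{1,s}$ and $c\in H^{1,1-s}$, and take $n=2$ and $(\alpha,\beta,\gamma)=(0,s,1-s)$. By duality in $a$, the lemma bounds the $L^2(\R^3)$ norm of $|\hat b|*|\hat c|$, where the convolution is in $\xi$. Since $\widehat{bc}=(2\pi)^{-1/2}\,\hat b*\hat c$, Plancherel's theorem gives
\begin{equation}\label{L2}
\norm{bc}_{L^2}\lesssim\norm b_{1,s}\norm c_{0,1-s}+\norm b_{0,s}\norm c_{1,1-s}.
\end{equation}
For every $a\in L^2$ it also gives, with absolutely convergent integrals,
\begin{equation}\label{pars}
\int_{\R^3}abc\,dx=\frac1{\sqrt{2\pi}}\int_\Gamma\int_{\R^2}\hat a(\xi_1)\hat b(\xi_2)\hat c(\xi_3)\,dx_h,
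\qquad\text{so that}\qquad\Big|\int_{\R^3}abc\,dx\Big|\le[a,b,c].
\end{equation}

\noindent
The last lemma moves a vertical derivative onto the transporting field.

\begin{lemma}\label{lem:sym}
Let $-s\le\sigma\le0$, $z\in H^{1,\sigma+1}$ and $\phi=\Lambda^{2\sigma}z$. If $b\in H^{1,s}$ and $\partial_3b\in L^2$, then
\[
\Big|\int_{\R^3}b\,z\,\partial_3\phi\,dx\Big|\le[\partial_3b,z,\phi].
\]
\end{lemma}

\begin{proof}
We have $z\in H^{1,1-s}$ and $\partial_3\phi\in L^2$, so \eqref{pars} applies. Put $m(\xi)=\xi\jap\xi^{2\sigma}$. Symmetrizing in the frequencies of the two factors $\hat z$, we find
\[
\int_{\R^3}b\,z\,\partial_3\phi\,dx=\frac i{2\sqrt{2\pi}}\int_\Gamma\int_{\R^2}\big(m(\xi_2)+m(\xi_3)\big)\,\hat b(\xi_1)\hat z(\xi_2)\hat z(\xi_3)\,dx_h .
\]
It is therefore enough to show that, on $\Gamma$,
\[
|m(\xi_2)+m(\xi_3)|\le|\xi_1|\big(\jap{\xi_2}^{2\sigma}+\jap{\xi_3}^{2\sigma}\big).
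\]
If $\xi_2\xi_3\ge0$, this holds because $|\xi_2|,|\xi_3|\le|\xi_1|$. Otherwise $\xi_2$ and $-\xi_3$ lie on the same side of $0$, at distance $|\xi_1|$ from each other. The left-hand side equals $|m(\xi_2)-m(-\xi_3)|$, and $|m'(\xi)|\le\jap\xi^{2\sigma}$ since $-2\le2\sigma\le0$. As $\jap\xi^{2\sigma}$ is monotone on each half-line, the mean value theorem gives the claim.
\end{proof}

\section{A priori estimate for the uniqueness}\label{sec:apriori}

The next proposition serves for both equations. In its application, $w$ is the difference of the velocities, $y$ is a scalar component of the second solution, and $z$ is the corresponding component of the difference.

\begin{prop}\label{prop1}
Let $-s\le\sigma\le s-1$ and $n\ge2$. Let $u,w\in H^{1,s}$ be divergence free vector fields, and let $y,z\in H^{1,\sigma+1}$ be scalar functions. For $j=0,1$, set
\[
A_j=\norm u_{j,s}+\norm y_{j,\sigma+1},\qquad B_j=\norm w_{j,s-1}+\norm z_{j,\sigma+\frac1n}.
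\]
Then
\begin{equation}\label{main}
\Big|\int_{\R^3}(uz+wy)\cdot\nabla\Lambda^{2\sigma}z\,dx\Big|\lesssim\sqrt{n\ln n}\,A_1B_0B_1+\frac1{\sqrt n}\,A_0B_1^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\phi=\Lambda^{2\sigma}z$ and $\eps=\frac1n$. Then $y,z\in H^{1,1-s}$, $\nabla\phi\in L^2$ and $\norm\phi_{j,\eps-\sigma}=\norm z_{j,\sigma+\eps}\le B_j$. We split the integrand into the four terms listed below. The integral of each is bounded by the corresponding $[a,b,c]$, summed over the horizontal components where needed. This follows from \eqref{pars} in the first three rows, and from Lemma \ref{lem:sym} in the fourth.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|ccc}
\text{term}&(a,b,c)&(\alpha,\beta,\gamma)&\norm a_{0,\alpha}&\norm b_{j,\beta}&\norm c_{j,\gamma}\\ \hline
z\,u^h\cdot\nabla_h\phi&(\nabla_h\phi,\ u^h,\ z)&(\eps-\sigma,\ s,\ \sigma)&B_1&A_j&B_j\\
y\,w^h\cdot\nabla_h\phi&(\nabla_h\phi,\ y,\ w^h)&(\eps-\sigma,\ \sigma+1,\ s-1)&B_1&A_j&B_j\\
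y\,w^3\,\partial_3\phi&(w^3,\ y,\ \partial_3\phi)&(s,\ \sigma+1,\ \eps-\sigma-1)&B_1&A_j&B_j\\
z\,u^3\,\partial_3\phi&(\partial_3u^3,\ z,\ \phi)&(s,\ \sigma,\ \eps-\sigma)&A_1&B_j&B_j
\end{array}
\]
The last three columns give upper bounds for the norms, up to absolute constants. Those for $w^3$ and $\partial_3u^3$ come from \eqref{div}, and the others from the definitions.

In each row the three exponents add up to $s+\eps\ge\frac12+\frac1n$. Since $-s\le\sigma\le s-1$, each of them lies in $[-1,s+\eps]$, so the sum of any two is non-negative. Thus Lemma \ref{lem:prod} applies. It bounds each of the first three rows by the right-hand side of \eqref{main}, and the fourth by $\sqrt{n\ln n}\,A_1B_0B_1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $T>0$, and let $w=u-v$ and $\theta=\rho-\eta$. We measure the difference by
\[
X^2=\norm w_{0,s-1}^2+\norm\theta_{0,-s}^2,\qquad Y^2=\norm w_{1,s-1}^2+\norm\theta_{1,-s}^2 .
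\]
With $N_j=\norm u_{j,s}+\norm v_{j,s}+\norm\rho_{j,1-s}+\norm\eta_{j,1-s}$, the hypotheses give
\[
M:=1+\norm{N_0}_{L^\infty(0,T)}<\infty,\qquad G:=1+N_1\in L^2(0,T).
\]
Below, $(y,z,\sigma)$ runs over the four triples
\[
(v^i,\,w^i,\,s-1)\quad(i=1,2,3),\qquad(\eta,\,\theta,\,-s).
\]
Since $s\ge\frac12$, each of them satisfies the assumptions of Proposition \ref{prop1} for almost every $t$.

\medskip\noindent$\bullet$ \textbf{The energy identity.}
By \eqref{L2} and the inequality $1-s\le s$, the fluxes $uz+wy$ have $L^2(\R^3)$ norm $\lesssim MG$, so they belong to $L^2((0,T)\times\R^3)$. Let $\mathbb P$ be the Leray projector. Subtracting the equations of the two solutions, we obtain
\[
\partial_tw=\Delta_hw+\mathbb P\Big(\theta e_3-\big(\dive(uw^i+wv^i)\big)_{1\le i\le3}\Big),\qquad
\partial_t\theta=\Delta_h\theta-\dive(u\theta+w\eta)
\]
in $L^2(0,T;H^{-1}(\R^3))$. In particular each $z$ is continuous in time with values in $H^{-1}$, and $z(0)=0$.

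Let $J_R$ be the frequency cut-off to the ball of radius $R$ in $\R^3$. Then $J_Rz\in H^1(0,T;L^2)$, whence
\[
\norm{J_Rz(t)}_{0,\sigma}^2=2\int_0^t\big(\partial_tz\,,\,J_R\Lambda^{2\sigma}z\big)_{H^{-1},H^1}\,d\tau .
\]
As $\sigma\le0$, we have $\Lambda^{2\sigma}z\in L^2(0,T;H^1(\R^3))$, so we may let $R\to\infty$. We then add the four identities. The projector drops out because $\Lambda^{2s-2}w$ is divergence free. Hence $X^2$ is absolutely continuous, $X(0)=0$, and for almost every $t$
\begin{equation}\label{energy}
\frac12\frac d{dt}X^2+Y^2=X^2+\int_{\R^3}\theta\,\Lambda^{2s-2}w^3\,dx+\sum_{(y,z,\sigma)}\int_{\R^3}(uz+wy)\cdot\nabla\Lambda^{2\sigma}z\,dx .
\end{equation}
The first two terms on the right are $\lesssim XY$. Indeed $X\le Y$, and by $s\le1$ and \eqref{div},
\[
\Big|\int_{\R^3}\theta\,\Lambda^{2s-2}w^3\,dx\Big|\le\norm\theta_{0,-s}\norm{w^3}_{0,3s-2}\le\norm\theta_{0,-s}\norm{w^3}_{0,s}\lesssim XY .
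\]

\medskip\noindent$\bullet$ \textbf{The choice of $n$.}
Let $0<\delta\le1$ and $Z=(X^2+\delta^2)^{1/2}$. This function is absolutely continuous, and $\delta\le Z\le M$. Proposition \ref{prop1} is applied at each fixed time, so $n$ may depend on $t$. We take
\[
n(t)=n_0+\ln\frac M{Z(t)},
\]
where the constant $n_0\ge3$ is chosen below. Then $n\ge n_0$ and $e^{-n}\le Z/M\le Z$. For each of the four triples, using \eqref{interp} for $B_0$ and $B_1$, we have
\[
A_0\le M,\qquad A_1\le G,\qquad B_0\lesssim X+e^{-n}M\lesssim Z,\qquad B_1\lesssim Y+e^{-n}G\le Y+GZ .
\]
Moreover $XY\le GZ(Y+GZ)$. So \eqref{energy} and \eqref{main} give, with an absolute constant $C\ge1$,
\[
ZZ'+Y^2\le C\sqrt{n\ln n}\;GZ\,(Y+GZ)+\frac{CM}{\sqrt{n_0}}\,(Y+GZ)^2 .
\]
Choose $n_0=(4CM)^2$. By Young's inequality, the right-hand side is at most
\[
C^2G^2Z^2\,n\ln n+\frac12(Y+GZ)^2\le Y^2+2C^2G^2Z^2\,n\ln n .
\]
Since $n'=-Z'/Z$, we have proved that
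\[
-n'\le2C^2G^2\,n\ln n,\qquad\text{that is,}\qquad-\frac d{dt}\ln\ln n\le2C^2G^2 .
\]

\medskip\noindent$\bullet$ \textbf{Conclusion.}
We integrate and use $Z(0)=\delta$. For every $t\in[0,T]$,
\[
\ln\ln\Big(n_0+\ln\frac M\delta\Big)\le\ln\ln\Big(n_0+\ln\frac M{\sqrt{X(t)^2+\delta^2}}\Big)+2C^2\int_0^TG^2\,d\tau .
\]
The left-hand side tends to infinity as $\delta\to0$. If $X(t)$ were positive, the right-hand side would stay bounded. Hence $X=0$ on $[0,T]$. Since $T$ is arbitrary, $(u,\rho)=(v,\eta)$. \qed

\begin{rmq}
A time-dependent $n$ is needed only to include $s=\frac12$. If $s>\frac12$ and $\frac1n\le s-\frac12$, the table in Proposition \ref{prop1} works with $\eps=0$. One large constant $n$ then gives $\frac d{dt}X^2\lesssim G^2X^2\,n\ln n$, and Gronwall's lemma suffices.
\end{rmq}

\begin{thebibliography}{99}

\bibitem{BG}
H. Brezis, T. Gallouet: \textit{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

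\bibitem{BLZ}
N. Burq, N. Liu, P. Zhang: \textit{On the stability of solutions to the 3-D anisotropic Navier-Stokes equations in the critical space}, arXiv:2609.14304 (2026).

\bibitem{CDGG}
J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier: \textit{Fluids with anisotropic viscosity}, M2AN Math. Model. Numer. Anal. \textbf{34} (2000), 315--335.

\bibitem{DH}
P. Dreyfuss, H. Houamed: \textit{Uniqueness result for the 3-D Navier-Stokes-Boussinesq equations with horizontal dissipation}, arXiv:1904.00437 (2019).

\bibitem{Ift}
D. Iftimie: \textit{A uniqueness result for the Navier-Stokes equations with vanishing vertical viscosity}, SIAM J. Math. Anal. \textbf{33} (2002), 1483--1493.

\bibitem{Lad}
O. A. Ladyzhenskaya: \textit{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, New York, 1969.

\bibitem{Lem}
V. Lemari\'e: \textit{The primitive equations for the ocean and atmosphere in anisotropic spaces}, arXiv:2507.07546 (2025).

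\bibitem{MZ}
C. Miao, X. Zheng: \textit{On the global well-posedness for the Boussinesq system with horizontal dissipation}, Comm. Math. Phys. \textbf{321} (2013), 33--67.

\bibitem{Pai}
M. Paicu: \textit{\'Equation anisotrope de Navier-Stokes dans des espaces critiques}, Rev. Mat. Iberoamericana \textbf{21} (2005), 179--235.

\bibitem{Ped}
J. Pedlosky: \textit{Geophysical Fluid Dynamics}, Springer, New York, 1987.

\bibitem{Tao}
T. Tao: \textit{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{Yud}
V. I. Yudovich: \textit{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}
\end{document}
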